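\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textbf{Crystallization and the steady state of overloaded queues with lattice service times}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the steady state of an overloaded $\mbox{M}/\mbox{GI}/n+\mbox{GI}$ queue whose service times are deterministic or, more generally, lattice with finite variance. The patience time distribution is fixed, with a continuous hazard rate bounded away from zero and infinity. Fluid and diffusion limits cannot identify this steady state, because they never forget the initial phases of the servers. We prove that exponentially rare idle periods arrange the phases into a crystal. Their total displacement from an evenly spaced configuration is $O(\log n)$, whereas independent phases would give order $\sqrt n$. Consequently, the steady-state queue length and virtual waiting time are asymptotically Gaussian, with explicit variances. For deterministic and geometric service times, He's two-moment formulas are asymptotically exact, with no assumption that patience times are long.

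A queue started from independent stationary residual service times obeys a Gaussian law with strictly larger variance for an exponentially long time. Some assumption on arrivals is also necessary. In a $\mbox{GI}/\mbox{D}/n+\mbox{M}$ queue with Pareto-type interarrival times of finite variance, the steady-state queue length has variance of order at least $n^2$. The main tool is a variational argument: the queue idles no more than a system with evenly spaced phases, while any displacement of the phases raises the chance of idling exponentially.
\end{abstract}

\section{Introduction}

Consider a queue with $n$ identical servers and an unlimited buffer. Customers are served in order of arrival, and a customer leaves unserved if his patience runs out in the buffer. We study the overloaded case, in which the arrival rate exceeds the service capacity by a fixed factor $\rho>1$. Abandonment keeps the system stable. The question is what its steady state looks like when $n$ is large.

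The fluid model of \citet{Whitt06} gives the first-order approximation. \citet{He13} proposed Gaussian refinements for the steady-state queue length and virtual waiting time, depending on the interarrival and service times only through two moments. He assumed exponential patience times, and treated general ones in \citet{He15}. The formulas are intended for use even when patience times are comparable to service times. Their justification, however, is a diffusion limit on finite time intervals in which the mean patience time tends to infinity, and in which the servers start as independent stationary renewal processes. For a fixed patience time distribution, process limits were obtained by \citet{DaiHeTezcan10} and \citet{Aras18}. Convergence of the stationary distributions on the fluid scale was studied by \citet{KangRamanan12} and \citet{Atar21}, for service times with a density.

Lattice service times, including the deterministic ones in the first example of \citet{He13}, present a different problem. Suppose that service times are integers. A server that stays busy completes all its services at the same \emph{phase} modulo one, and in an overloaded queue the servers almost always stay busy. \citet{LiuWhitt11} examined the consequences for the $\mbox{GI}/\mbox{D}/n+\mbox{GI}$ queue. The queue has a unique stationary distribution, but its fluid model has uncountably many periodic solutions, and the stationary point of the fluid model is not approached from any other state. The steady state is thus selected by rare idle periods, which fluid and diffusion limits do not see. To our knowledge, it has not been identified even on the fluid scale.

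We solve this selection problem for Poisson arrivals, on both the fluid and the diffusion scale. One might expect the idle periods to randomize the phases. Theorem~\ref{thm:crystal} shows that they do the opposite: in the steady state, a typical server is within $O(n^{-1}\log n)$ of its place in an evenly spaced configuration. This rigidity removes part of the variability of the departure process, and leads to the Gaussian limits in Theorem~\ref{thm:steady}. Theorem~\ref{thm:meta} shows that independent phases give a strictly larger variance and persist for an exponentially long time. Hence the many-server and long-time limits do not commute, even from the initial condition that appears to be stationary. Theorem~\ref{thm:heavy} shows that the selection depends on more than two moments of the interarrival times. With Pareto-type tails, the steady state does not concentrate at the fluid equilibrium at all.

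The proof of Theorem~\ref{thm:crystal} compares two estimates of the probability of idling. By a sample path argument, the queue serves at least as many customers as a reference system whose phases are held evenly spaced. This bounds the probability of idling by a polynomial multiple of a number $p_n$ associated with the reference system. On the other hand, phases with total displacement $\Delta$ lead to idling within polynomial time with probability at least $ce^{c\Delta}p_n$. The exponentially small number $p_n$ cancels, and we never need to compute it.

Several ingredients come from earlier work. Systems with permanently busy servers were used by \citet{He13} and \citet{GamarnikGoldberg13}. Our sample path comparison is of the kind developed by \citet{BE91}. Our state variable is a close relative of the first-in-line waiting time of \citet{Koole12}. The time at which we look for an idle server is chosen as in the cycle lemma of \citet{DM47}.

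Section~\ref{sec:model} introduces the model and the performance formulas, Section~\ref{sec:limits} states the theorems, and Section~\ref{sec:numerical} compares the formulas with published simulations. The proofs occupy Sections~\ref{sec:proof1}--\ref{sec:proof4}, and Section~\ref{sec:future} lists open questions. An inequality for rare events is proved in the appendix.

\subsection*{Notation}

We write $\{x\}$ for the fractional part of a real number $x$, $\Rightarrow$ for convergence in distribution, and $\mathcal N(0,\sigma^2)$ for a centered Gaussian law. Positive constants $c$ and $C$ may change from line to line. They depend only on $\rho$ and the underlying distributions. All estimates are asserted for sufficiently large $n$, and the dependence on $n$ is usually suppressed.

\section{Queueing model and performance formulas}\label{sec:model}

Service times are iid copies of a lattice random variable $S$ with distribution $F$. We take the span of the lattice as the unit of time, and assume that
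\begin{equation}\label{eq:S}
S\in\{1,2,\ldots\},\qquad \gcd\{m:\PP[S=m]>0\}=1,\qquad \EE[S]=1/\mu,\qquad \EE[S^2]<\infty .
\end{equation}
Deterministic service is the case $S=1$. Customers arrive in a Poisson process of rate $\lambda=n\rho\mu$, where $\rho>1$. Patience times are iid with distribution function $H$ and mean $\gamma$. Put $\bar H=1-H$. We assume that $H(0)=0$ and that $H$ has a continuous hazard rate $h$ with
\begin{equation}\label{eq:h}
0<h_-\le h(x)\le h_+<\infty\quad\mbox{for }x\ge0 .
\end{equation}
Exponential and hyperexponential distributions are examples. Arrivals, service times, and patience times are mutually independent, and $\rho$, $F$, and $H$ do not depend on $n$.

Let $Q(t)$ be the number of waiting customers, $I(t)$ the number of idle servers, and $W(t)$ the virtual waiting time. Let $r_j(t)$ be the residual service time at server $j$, taken to be zero if the server is idle. The number of customers in the system is dominated by an $\mbox{M}/\mbox{GI}/\infty$ queue in which each customer stays for his patience time plus a service time. The queue therefore regenerates when it empties, and converges in total variation to a unique steady state. Symbols without a time argument refer to this steady state.

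Let $\phi_1\le\cdots\le\phi_n$ be the ordered values of the phases $\{r_1\},\ldots,\{r_n\}$. Define their \emph{displacement} by
\begin{equation}\label{eq:Delta}
\Delta=\sum_{k=1}^n\Big(\phi_k-\frac kn\Big)-n\min_{1\le k\le n}\Big(\phi_k-\frac kn\Big).
\end{equation}
Thus, the phases are obtained from $n$ evenly spaced points on the circle $\mathbb R/\mathbb Z$ by moving each point forward, through a total distance $\Delta$. We have $0\le\Delta\le n$. Rotating all phases leaves $\Delta$ unchanged, so $\Delta(t)$ is constant while no server is idle.

Put $G(x)=\int_0^x\bar H(u)\,\dd u$. The fluid waiting time $w$, the fluid queue length $q$, and the hazard rate $\kappa$ at equilibrium are given by
\[
\bar H(w)=1/\rho,\qquad q=\lambda G(w),\qquad \kappa=h(w).
\]
With $\hat F=\EE[e^{-\kappa S}]$, define
\begin{equation}\label{eq:c}
c_\infty^2=\frac{1+\hat F}{1-\hat F}-\mu\coth\frac\kappa2,
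\qquad
c_0^2=\frac{1+\hat F}{1-\hat F}-\frac{2\mu}{\kappa}.
\end{equation}
Since $\coth x>1/x$ for $x>0$, we always have $c_\infty^2<c_0^2$. We will prove that $Q$ and $W$ are approximately Gaussian, with means $q$ and $w$ and variances
\begin{equation}\label{eq:formulas}
\sigma_Q^2=q+\frac{n\mu(1+c_\infty^2)}{2\kappa},
\qquad
\sigma_W^2=\frac{1+c_\infty^2}{2n\mu\kappa}.
\end{equation}

For Poisson arrivals, the formulas of \citet{He13,He15} are \eqref{eq:formulas} with $c_\infty^2$ replaced by $c_S^2$, the squared coefficient of variation of $S$. Both quantities in \eqref{eq:c} tend to $c_S^2$ as $\kappa\downarrow0$, which corresponds to long patience times. Moreover, $c_\infty^2=c_S^2$ for \emph{every} $\kappa$ when $S$ is deterministic or geometric. In these two cases the two-moment formulas are asymptotically exact for every patience time distribution satisfying \eqref{eq:h}.

\section{Limit theorems}\label{sec:limits}

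\subsection{The steady state with Poisson arrivals}

The assumptions of Section~\ref{sec:model} are in force in this subsection. The first theorem is our main result.

\begin{theorem}\label{thm:crystal}
In the steady state, $\PP[I>0]\le e^{-cn}$ and
\[
\PP[\Delta\ge x]\le n^Ce^{-cx}\quad\mbox{for all }x\ge0 .
\]
In particular, $\EE[\Delta]=O(\log n)$.
\end{theorem}

The second theorem justifies \eqref{eq:formulas}. It also identifies the fluid state that the queue selects. Let $F_e(x)=\mu\int_0^x\PP[S>u]\,\dd u$ be the equilibrium distribution of $F$.

\begin{theorem}\label{thm:steady}
In the steady state, as $n\to\infty$,
\begin{equation}\label{eq:clt}
\frac{Q-q}{\sqrt n}\Rightarrow\mathcal N\Big(0,\ \rho\mu G(w)+\frac{\mu(1+c_\infty^2)}{2\kappa}\Big),
\qquad
\sqrt n\,(W-w)\Rightarrow\mathcal N\Big(0,\ \frac{1+c_\infty^2}{2\mu\kappa}\Big).
\end{equation}
Moreover, $\EE[Q]=q+o(\sqrt n)$, $\Var(Q)/\sigma_Q^2\to1$, and the empirical distribution of $r_1,\ldots,r_n$ converges weakly to $F_e$ in probability.
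\end{theorem}

Although their empirical distribution is close to $F_e$, the residual service times are far from independent. To see the effect, start the queue with all servers busy and with iid residual service times following $F_e$, as in \citet{He13}. Independently, fill the buffer with those customers of a Poisson stream of rate $\lambda$ on $(-w,0]$ whose patience has not expired.

\begin{theorem}\label{thm:meta}
For this initial condition there is $c>0$ with the following properties. With probability tending to one, no server is idle during $[0,e^{cn}]$. If $t_n\to\infty$ and $t_n\le e^{cn}$, then $Q(t_n)$ and $W(t_n)$ satisfy \eqref{eq:clt} with $c_0^2$ in place of $c_\infty^2$, and $\Delta(t_n)/\sqrt n$ converges in distribution to a strictly positive random variable. In particular, the total variation distance between the law of the queue at time $t_n$ and its steady state tends to one.
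\end{theorem}

The constant $c_0^2$ is what one expects from the Gaussian limit of \citet{Whitt85} for superposed stationary renewal processes. The point of Theorems~\ref{thm:steady} and~\ref{thm:meta} is that this constant does not describe the steady state.

\subsection{The steady state with heavy-tailed arrivals}

Now consider a $\mbox{GI}/\mbox{D}/n+\mbox{M}$ queue with unit service times, mean patience time $\gamma$, and $\lambda=n\rho$ for some $\rho>1$. The interarrival times are $\xi_i/\lambda$, where the $\xi_i$ are iid, positive, and of mean one. Assume that for some $\alpha>2$,
\begin{equation}\label{eq:pareto}
0<\liminf_{x\to\infty}x^\alpha\PP[\xi_1>x]\le\limsup_{x\to\infty}x^\alpha\PP[\xi_1>x]<\infty .
\end{equation}

\begin{theorem}\label{thm:heavy}
There are constants $y_-<y_+$ such that, in the steady state,
\[
\PP[Q\le y_-n]\ge c\quad\mbox{and}\quad\PP[Q\ge y_+n]\ge c .
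\]
Hence $Q/n$ does not converge to a constant, and $\Var(Q)\ge cn^2$.
\end{theorem}

The exponent $\alpha$ can be arbitrarily large. For fixed $\gamma$, no finite number of interarrival moments therefore suffices for the steady-state approximations of \citet{He13}, which predict a variance of order $n$. This does not contradict the finite-horizon theorems of that paper.

\section{Numerical examples}\label{sec:numerical}

Table~\ref{tab} evaluates the two limiting variances for the $\mbox{M}/\mbox{D}/100+\mbox{M}$ queue with $\mu=1$ and $\rho=1.2$. The last column is taken from Table~1 of \citet{He13}. We have run no new simulations.

\begin{table}[h]
\centering
\caption{Variance of the queue length in an $\mbox{M}/\mbox{D}/100+\mbox{M}$ queue.}\label{tab}
\begin{tabular}{c|ccc}
\hline
$\gamma$ & Steady state ($c_\infty^2$) & Independent phases ($c_0^2$) & Reported simulation\\
\hline
$1$ & $70$ & $78.2$ & $73.11$\\
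$5$ & $350$ & $358.3$ & $364.1$\\
$10$ & $700$ & $708.3$ & $749.2$\\
\hline
\end{tabular}
\end{table}

The second column coincides with He's approximation. Its relative error against the simulation is largest at $\gamma=10$, where the long-patience theory should be at its best. Our theorems suggest an explanation. Phases move only when servers idle, and idling becomes very rare as $\gamma$ grows. A simulation of practical length then retains the phases it acquired at the start.

\section{Proof of Theorem~\ref{thm:crystal}}\label{sec:proof1}

We first represent the queue by a scalar equation with jumps. Sections~\ref{sec:upper} and~\ref{sec:lower} then give the two estimates of the probability of idling.

\subsection{A perturbed system}

Represent the customers by the points $(u,v)$ of a Poisson process $\Pi$ with intensity $\lambda\,\dd u\,\dd H(v)$, where $u$ is the arrival epoch and $v$ the patience time. Assign service times $S_1,S_2,\ldots$ in order of entry into service. Let $J(t)=t$ if some server is idle at $t$. Otherwise, let $J(t)$ be the arrival epoch of the last customer to have entered service. Put
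\[
A(t)=t-J(t),\qquad Y(t)=\lambda G(A(t))\in[0,\lambda\gamma).
\]
We call $(A(t),r_1(t),\ldots,r_n(t))$ the \emph{state}. In the setting of Theorem~\ref{thm:meta} we take $A(0)=w$.

Let $x_k$ and $t_k$ be the arrival epoch and the entry time of the $k$th customer to enter service after time $0$, with $x_0=J(0)$ and $t_0=0$. A server becomes available for this customer at time $f_k$, the $k$th smallest of
\[
r_1(0),\ldots,r_n(0),\ t_1+S_1,\ldots,t_{k-1}+S_{k-1}.
\]
Since customers are served in order of arrival,
\begin{equation}\label{eq:rec}
x_k=\min\{u>x_{k-1}:(u,v)\in\Pi\mbox{ and }u+v>f_k\},\qquad t_k=f_k\vee x_k .
\end{equation}

For $0\le y<\lambda\gamma$, put $\beta(y)=\lambda\bar H(G^{-1}(y/\lambda))$. Then $\beta(q)=n\mu$, $\beta(\lambda\gamma-)=0$, and $\beta'(y)=-h(G^{-1}(y/\lambda))$. Extend $\beta$ continuously to $\mathbb R$, with slope $-h_-$ outside this interval. All difference quotients of $\beta$ lie in $[-h_+,-h_-]$. For a locally finite measure $M$, consider the equation
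\begin{equation}\label{eq:y}
\dd y(t)=\beta(y(t))\,\dd t-M(\dd t).
\end{equation}
A solution that starts at or below $\lambda\gamma$ never exceeds $\lambda\gamma$.

Given a state with all servers busy, define a \emph{perturbed system} in which no server ever idles. Its service completion epochs are called \emph{slots}. They form independent renewal processes with delays $r_j(0)$ and interrenewal distribution $F$. Each slot carries an independent unit exponential \emph{mark}. The measure $M$ places at each slot a mass equal to its mark, and $y$ solves \eqref{eq:y} with $y(0)=Y(0)$.

\begin{lemma}\label{lem:rep}
Let the queue start empty, in the steady state, or as in Theorem~\ref{thm:meta}.
\begin{enumerate}
\item[(a)] Given the state at $t$, the points of $\Pi$ with $u>J(t)$ form a Poisson process with the original intensity. In particular, $Q(t)$ is conditionally Poisson with mean $Y(t)$.
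\item[(b)] Given an initial state with all servers busy, the queue can be coupled with the perturbed system so that $Y=y$, and the service completions are the slots, until $y$ first becomes negative. That is the first time at which a server is idle.
\item[(c)] $\PP[W(t)>x]=\PP[A(t+x)\ge x]$ for $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) holds at time $0$. Condition on the initial state and the service times, and reveal $\Pi$ in order of arrival. Each $x_k$ is a stopping time, at which $t_k$ and $f_{k+1}$ are known. On $\{t_k\le t<f_{k+1}\}$ all servers are busy at $t$, $J(t)=x_k$, and the state is known at $x_k$. If a server is idle at $t$, then $J(t)=t$. The strong Markov property gives the first part of (a) in both cases. The waiting customers are the points with $J(t)<u\le t<u+v$, whose mean number is $Y(t)$. The steady-state case follows by letting $t\to\infty$ from an empty start.

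Set $\bar H=1$ on $(-\infty,0)$. The same stopping argument shows that
\[
E_k=\lambda\int_{x_{k-1}}^{x_k}\bar H(f_k-u)\,\dd u,\qquad k\ge1,
\]
are iid unit exponentials, independent of the initial state and the service times. As long as no server has idled, $Y'=\beta(Y)$ between completions. At the $k$th completion, subtracting $E_k$ from $Y$ leaves $\lambda\int_{x_k}^{f_k}\bar H(f_k-u)\,\dd u$. This is the new value of $Y$ if $x_k\le f_k$. It is negative exactly when $x_k>f_k$, that is, when the server idles. This proves (b).

A virtual customer arriving at $t$ is still waiting at $t+x$ exactly when no server has been idle during $[t,t+x]$ and no later arrival has entered service. This is the event $\{J(t+x)\le t\}$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:compare}
Let $y_1$ and $y_2$ solve \eqref{eq:y} on $[s,t]$ with measures $M_1$ and $M_2$. Then
\[
y_1(t)-y_2(t)=g(s)\,(y_1(s)-y_2(s))-\int_{(s,t]}g(u)\,(M_1-M_2)(\dd u),
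\]
where $g(u)=\exp(-\int_u^tk(v)\,\dd v)$ for a function $k$ with values in $[h_-,h_+]$.
\end{lemma}

\begin{proof}
Write $\beta(y_1)-\beta(y_2)=-k\,(y_1-y_2)$ and solve the resulting linear equation.
\end{proof}

Since $g$ is positive and increasing, $y(t)$ decreases when a slot is added, a mark is increased, or a slot is moved later within $(s,t]$.

\subsection{Stationary slots}

Let $(\eta_m)_{m\in\mathbb Z}$ be the indicator sequence of a stationary renewal process on $\mathbb Z$ with interrenewal distribution $F$. Then $\PP[\eta_m=1]=\mu$. Seen backward from a fixed integer, the process has an age $a$ with $\PP[a=m]=\mu\PP[S>m]$, followed by iid gaps with distribution $F$.

We use a classical coupling estimate \citep{Pitman74,Lindvall92}. Under \eqref{eq:S}, a renewal process with a renewal at $0$ can be coupled with the stationary one so that they agree from time $m$ on, except with probability $C/m$. In particular, its renewal probabilities $u_m$ satisfy
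\begin{equation}\label{eq:um}
|u_m-\mu|\le C/m .
\end{equation}

By \emph{stationary slots with phases} $\theta_1,\ldots,\theta_n$, we mean that server $j$ has a slot at $\theta_j+m$ when $\eta_{j,m}=1$. Here the sequences $(\eta_{j,m})_m$ are independent copies of $(\eta_m)$, and the slots carry marks as before. Put
\begin{equation}\label{eq:Yhat}
\hat Y(t)=\frac{n\mu}{\kappa}-\int_{(-\infty,t]}e^{-\kappa(t-s)}M(\dd s)
=\frac{n\mu}{\kappa}-\sum_{j=1}^ne^{-\kappa\{t-\theta_j\}}\zeta_j(t).
\end{equation}
For fixed $t$, the $\zeta_j(t)$ are independent copies of $\zeta=\sum_{m\ge0}e^{-\kappa m}\eta_{-m}E_m$, where the $E_m$ are iid unit exponentials. Note that $\EE[e^{\zeta/2}]<\infty$ and $\EE[\zeta]=\mu/(1-e^{-\kappa})$. For given phases, $\EE[\hat Y(t)]=-\EE[\zeta]\,\psi_\kappa(t)$, where
\[
\psi_b(t)=\sum_{j=1}^ne^{-b\{t-\theta_j\}}-\frac{n(1-e^{-b})}{b}\quad\mbox{for }b>0 .
\]

\begin{lemma}\label{lem:saw}
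For evenly spaced phases, $|\psi_b|\le1$. For phases with displacement $\Delta$,
\[
\int_0^1|\psi_b(t)|\,\dd t\le1+2\Delta
\quad\mbox{and}\quad
\int_0^1|\psi_b(t)|^3\,\dd t\le2bn(1+2\Delta)^2 .
\]
\end{lemma}

\begin{proof}
The first assertion is the error bound for a Riemann sum of a monotone function. The periodic function $e^{-b\{t\}}$ has variation at most $2$ per period. Moving one phase by $\delta$ thus changes $\psi_b$ by at most $2\delta$ in $L^1[0,1]$, which gives the second assertion. Finally, $|\psi_b|\le bn$, and $\psi_b$ has upward jumps only and slope at least $-bn$. Integrating to the right of a positive value, or to the left of a negative one, gives $\sup|\psi_b|^2\le2bn\int_0^1|\psi_b|$.
\end{proof}

Put $\varepsilon(z)=\beta(q+z)-n\mu+\kappa z$. Then $|\varepsilon(z)|\le h_+|z|$. By the continuity of $h$, $\varepsilon(z)/z\to0$ as $z/n\to0$, uniformly in $n$.

\begin{lemma}\label{lem:linear}
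Let $y$ solve \eqref{eq:y} on $[s,t]$ with stationary slots. Then
\begin{equation}\label{eq:linear}
|y(t)-q-\hat Y(t)|\le e^{-h_-(t-s)}|y(s)-q-\hat Y(s)|+\int_0^\infty e^{-h_-v}|\varepsilon(\hat Y(t-v))|\,\dd v .
\end{equation}
If the phases are evenly spaced or iid uniform, and if $e^{-h_-(t-s)}|y(s)-q|\le q/4$, then $\PP[y(t)\le q/2]\le e^{-cn}$.
\end{lemma}

\begin{proof}
The difference $z=y-q-\hat Y$ has no jumps and satisfies
\[
z'=\beta(q+\hat Y+z)-\beta(q+\hat Y)+\varepsilon(\hat Y)=-kz+\varepsilon(\hat Y),
\]
with $k\ge h_-$. This gives \eqref{eq:linear}. Under the additional assumptions, $y(t)\le q/2$ implies that
\[
U:=|\hat Y(t)|+|\hat Y(s)|+h_+\int_0^\infty e^{-h_-v}|\hat Y(t-v)|\,\dd v\ge q/4 .
\]
For either choice of phases, $\hat Y(u)$ has mean $O(1)$ and is a sum of $n$ independent terms with a uniformly bounded exponential moment. Hence $\EE[e^{\vartheta|\hat Y(u)|}]\le Ce^{Cn\vartheta^2}$ for small $\vartheta>0$, uniformly in $u$. By Jensen's inequality, $U$ satisfies a bound of the same form. Markov's inequality completes the proof, because $q$ is proportional to $n$.
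\end{proof}

\subsection{An upper bound on idleness}\label{sec:upper}

Let $L$ be the smallest positive integer with $\lambda\gamma e^{-h_-L}\le1$, so that $L=O(\log n)$. We describe the slots in the window $(-L,0]$ when one server has a slot at time $0$.

For $j=0,\ldots,n-1$ and $i\ge1$, take independent ages $a_j$, gaps $S_{j,i}$, and marks $E_{j,i}$. Here $a_0=0$, and the other ages have the stationary age distribution. Put
\[
\ell_{j,i}=a_j+S_{j,1}+\cdots+S_{j,i-1}\ge i-1 .
\]
Let $\delta=(\delta_0,\ldots,\delta_{n-1})$ satisfy $0\le\delta_j\le j/n$. For each $(j,i)$ with $\ell_{j,i}<L$, place a slot with mark $E_{j,i}$ at time
\[
-\ell_{j,i}-j/n+\delta_j\in(-L,0].
\]
Solve \eqref{eq:y} from $y(-L)=0$, and define
\[
D(\delta)=-y(0),\qquad D=D(0),\qquad p_n=\PP[D>0].
\]
By Lemma~\ref{lem:compare}, $D(\delta)$ is nondecreasing in the marks and nonincreasing in the ages and gaps. It depends only on the ages, the first $L-1$ gaps, and the first $L$ marks of each server.

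\begin{lemma}\label{lem:upper}
We have $e^{-\lambda\gamma}\le p_n\le e^{-cn}$. In the steady state, $\EE[I]\le np_n$.
\end{lemma}

\begin{proof}
Since $D\ge E_{0,1}-\lambda\gamma$, we have $p_n\ge e^{-\lambda\gamma}$. The slots defining $D$ are stationary slots with evenly spaced phases, conditioned on an event of probability $\mu$. Lemma~\ref{lem:linear} therefore gives $p_n\le e^{-cn}$.

Construct a \emph{reference system} from $\Pi$ and from independent stationary slots with phases $-j/n$. It starts without customers at time $0$. At each slot it admits the longest-waiting customer, whose service lasts until that server's next slot. If nobody is waiting, the slot is \emph{wasted}. Let $x_k^*$ and $t_k^*$ be the arrival epoch and the entry time of its $k$th admitted customer, and let $S_k$ be his service time. Whether a slot is wasted is determined before the next gap of that server is revealed. Hence the $S_k$ are iid with distribution $F$ and independent of $\Pi$. Run the original queue from an empty state with the same $\Pi$ and the same $(S_k)$.

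We claim that $x_k\le x_k^*$ and $t_k\le t_k^*$ for all $k$. Assume this for the indices below $k$. At time $t_k^*$, at least $k-n$ of the first $k-1$ customers of the reference system have finished service. The same is then true in the original queue, so $f_k\le t_k^*$. The $k$th customer of the reference system arrives after $x_{k-1}^*\ge x_{k-1}$, and his patience lasts beyond $t_k^*\ge f_k$. By \eqref{eq:rec}, $x_k\le x_k^*$, and so $t_k=f_k\vee x_k\le t_k^*$. This proves the claim.

It remains to count the wasted slots. Let $J^*(t)$ be the latest of time $0$, the last wasted slot, and the arrival epoch of the last admitted customer. Put $Y^*(t)=\lambda G(t-J^*(t))$. Condition on the slots and reveal $\Pi$ as in Lemma~\ref{lem:rep}. Then $Y^*$ has the law of a process that follows $y'=\beta(y)$ between slots and jumps from $y$ to $(y-E)^+$ at a slot with mark $E$. The slot is wasted when $E>y$.

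For $m/n\ge L$, there is a slot at $m/n$ with probability $\mu$. On $[m/n-L,m/n)$, $Y^*$ dominates the solution of \eqref{eq:y} started from zero with the same marks. Given that the slot is present, it is therefore wasted with probability at most $p_n$. The long-run expected admission rate of the reference system is thus at least $n\mu(1-p_n)$. By the claim, so is that of the original queue, which equals $\mu(n-\EE[I])$ by Little's law.
\end{proof}

If a server is idle at some time in $[0,T]$, then either a server is idle at $T$ or an arrival during $(0,T]$ finds an idle server. Poisson arrivals see time averages, so in the steady state,
\begin{equation}\label{eq:idle}
\PP[\mbox{some server is idle during }[0,T]]\le(1+\lambda T)\,np_n .
\end{equation}

\subsection{A lower bound on idleness}\label{sec:lower}

The following proposition says that relaxing the rare event $\{D>0\}$ raises its probability at an exponential rate. It is proved in the appendix.

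\begin{proposition}\label{prop:ratio}
There are $c,C>0$ such that $\PP[D>-x]\ge e^{cx}p_n$ for $C\log n\le x\le n$.
\end{proposition}

We also need the inequality of \citet{Harris60}: if several events are all increasing in the same independent real random variables, then the probability of their intersection is at least the product of their probabilities.

\begin{lemma}\label{lem:lower}
There are $c,C>0$ with the following property. Let $T\ge n^2$. Given an initial state with all servers busy, $\max_jr_j\le T$, and $\Delta\ge C\log n$, the probability that some server is idle during $[0,4T]$ is at least $ce^{c\Delta}p_n$.
\end{lemma}

\begin{proof}
We first choose the time at which to look for an idle server. List the points of the $n$ lattices $r_j+\mathbb Z$ in nondecreasing order as $(v_k)_{k\in\mathbb Z}$. Break ties so that $v_k$ and $v_{k+n}=v_k+1$ belong to the same server. The sequence $d_k=v_k-k/n$ has period $n$. Choose a minimizer $k^*$ with $t^*=v_{k^*}\in(4T-1,4T]$. For $0\le j<n$, put $\delta_j=d_{k^*-j}-d_{k^*}$. Then
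\[
v_{k^*-j}=t^*-j/n+\delta_j,\qquad 0\le\delta_j\le j/n,\qquad\sum_j\delta_j=\Delta .
\]
Relabel the servers so that $v_{k^*-j}$ belongs to server $j$. It is that server's last lattice point at or before $t^*$.

Next, we compare $D(\delta)$ with $D$. Passing from $0$ to $\delta$ moves every slot later. In Lemma~\ref{lem:compare}, $g'\ge h_-e^{-h_+}$ almost everywhere on $(-1,0]$. Keeping only the slots in this interval, we obtain
\[
D(\delta)\ge D+\Gamma,\qquad\Gamma=h_-e^{-h_+}\sum_j\delta_jE_{j,1}\mathbf 1_{\{a_j=0\}} .
\]
The last sum has mean $\mu\Delta$ and variance at most $2\Delta$. Put $x=h_-e^{-h_+}\mu\Delta/4\le n$. By Chebyshev's inequality, $\PP[\Gamma\ge x+1]\ge1/2$. The ages have a finite mean by \eqref{eq:S}, so Markov's inequality gives $\PP[\max_j\ell_{j,L}\le n^2]\ge1/2$. These two events and $\{D>-x\}$ are increasing in the marks and in the negatives of the ages and gaps. By Harris's inequality and Proposition~\ref{prop:ratio}, the event
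\[
\mathcal B=\Big\{D(\delta)>1,\ \max_j\ell_{j,L}\le n^2\Big\}
\]
satisfies
\begin{equation}\label{eq:B}
\PP[\mathcal B]\ge\tfrac14\PP[D>-x]\ge\tfrac14e^{c\Delta}p_n .
\end{equation}

Finally, we transfer this bound to the perturbed system with the given initial state. Read the slots of server $j$ backward from $v_{k^*-j}$, and put $m_j=v_{k^*-j}-r_j$. Consider an age $a$ and gaps $s_1,\ldots,s_{L-1}$ whose total $\ell=a+s_1+\cdots+s_{L-1}$ is at most $n^2$. In the perturbed system, this pattern has probability
\[
u_{m_j-\ell}\,\PP[S>a]\prod_{i<L}\PP[S=s_i].
\]
Under the law used to define $D$, its probability is the same expression with $u_{m_j-\ell}$ replaced by $\mu$. The exception is $j=0$, where $a=0$ and the replacement is $1$.

Since $m_j-\ell\ge n^2$, \eqref{eq:um} gives $u_{m_j-\ell}\ge\mu(1-1/n)$. The servers are independent, and the marks have the same law in both descriptions. The event $\mathcal B$, read backward from $t^*$ in the perturbed system, thus has probability at least $\mu(1-1/n)^n\PP[\mathcal B]\ge\mu\PP[\mathcal B]/4$.

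On this event, Lemma~\ref{lem:compare} and $y(t^*-L)\le\lambda\gamma$ give
\[
y(t^*)\le-D(\delta)+\lambda\gamma e^{-h_-L}<0 .
\]
By Lemma~\ref{lem:rep}(b), a server of the original queue has idled by time $t^*$. The lemma follows from \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
The bound on $\PP[I>0]$ follows from Lemma~\ref{lem:upper}. In the steady state, customers enter service at a rate of at most $n\mu$. Hence
\begin{equation}\label{eq:resid}
\PP\Big[\max_jr_j>T\Big]\le n\mu\,\EE[(S-T)^+]\le Cn/T .
\end{equation}
Let $x\ge C\log n$ and $T\ge n^2$. Lemma~\ref{lem:lower} and \eqref{eq:idle} imply that
\[
ce^{cx}p_n\,\PP\Big[\Delta\ge x,\ I=0,\ \max_jr_j\le T\Big]\le(1+4\lambda T)\,np_n .
\]
Cancel $p_n$ and take $T=n^2e^{cx/2}$. With \eqref{eq:resid}, this yields
\[
\PP[\Delta\ge x]\le\PP[I>0]+Cn^4e^{-cx/2}.
\]
Because $\Delta\le n$, the first term can be absorbed by decreasing $c$. For $x<C\log n$, the asserted bound is trivial once the power of $n$ is large enough.
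\end{proof}

\section{Proofs of Theorems~\ref{thm:steady} and~\ref{thm:meta}}\label{sec:proof23}

We begin with the variance of $\zeta$. We have $\operatorname{Cov}(\eta_0,\eta_l)=\mu(u_{|l|}-\mu)$ and $\sum_{l\ge0}e^{-\kappa l}u_l=1/(1-\hat F)$. Conditioning on $(\eta_m)$ gives
\begin{equation}\label{eq:varzeta}
\Var(\zeta)=\frac{\mu}{1-e^{-2\kappa}}\Big(1+\sum_{l\in\mathbb Z}e^{-\kappa|l|}(u_{|l|}-\mu)\Big)=\frac{\mu(1+c_\infty^2)}{1-e^{-2\kappa}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Run the queue in the steady state, and let $\tau$ be independent and uniform on $[3n^4,3n^4+1]$. The state at $\tau$ has the stationary law.

Call the state at time $0$ \emph{good} if all servers are busy, $\max_jr_j\le n^4$, and $\Delta\le C\log n$. By Theorem~\ref{thm:crystal} and \eqref{eq:resid}, we can choose $C$ so that this fails with probability $O(n^{-3})$. Put $\theta_j=r_j(0)$ if the state is good, and $\theta_j=j/n$ otherwise.

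From a good state, couple the perturbed system with stationary slots having these phases. The two agree after time $2n^4$, except with probability $O(n\cdot n^{-4})$. By \eqref{eq:idle}, the probability that a server idles before $3n^4+1$ is exponentially small. Outside an event of probability $O(n^{-3})$, therefore, $Y$ solves \eqref{eq:y} on $[\tau-L,\tau]$ with the stationary slots.

Given the phases and $\tau$, \eqref{eq:Yhat} expresses $\hat Y(\tau)$ as a sum of independent terms with bounded third moments. Its conditional mean is $-\EE[\zeta]\psi_\kappa(\tau)$, and its conditional variance is
\[
\Var(\zeta)\Big(\frac{n(1-e^{-2\kappa})}{2\kappa}+\psi_{2\kappa}(\tau)\Big).
\]
By Lemma~\ref{lem:saw}, $\EE|\psi_b(\tau)|=O(\log n)$ and $\EE|\psi_b(\tau)|^3=O(n\log^2n)$ for fixed $b$. Lyapunov's central limit theorem, Rosenthal's inequality, and \eqref{eq:varzeta} now give
\[
\frac{\hat Y(\tau)}{\sqrt n}\Rightarrow\mathcal N(0,v_\infty),\qquad v_\infty=\frac{\mu(1+c_\infty^2)}{2\kappa},\qquad\EE|\hat Y(\tau)|^3\le Cn^{3/2}.
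\]
It follows that $\EE|\varepsilon(\hat Y(\tau))|=o(\sqrt n)$. By periodicity, $\hat Y(\tau-v)$ has the same law as $\hat Y(\tau)$ for every $v$.

Apply \eqref{eq:linear} on $[\tau-L,\tau]$, recalling that $|Y-q|\le\lambda\gamma$ and $\lambda\gamma e^{-h_-L}\le1$. The exceptional event contributes $O(1)$ to the third moment of $Y-q$. We obtain
\begin{equation}\label{eq:Yclt}
\frac{Y-q}{\sqrt n}\Rightarrow\mathcal N(0,v_\infty)\quad\mbox{and}\quad\EE|Y-q|^3\le Cn^{3/2}.
\end{equation}

By Lemma~\ref{lem:rep}(a), $Q$ is conditionally Poisson with mean $Y$. Hence $(Q-Y)/\sqrt n$ is asymptotically Gaussian with variance $q/n=\rho\mu G(w)$, and asymptotically independent of $(Y-q)/\sqrt n$. Also, $\EE[Q]=\EE[Y]$ and $\Var(Q)=\EE[Y]+\Var(Y)$. All the assertions about $Q$ follow from \eqref{eq:Yclt}. Since $Y=\lambda G(A)$ and $\lambda G'(w)=n\mu$, we have $\sqrt n(A-w)\Rightarrow\mathcal N(0,v_\infty/\mu^2)$. Lemma~\ref{lem:rep}(c) transfers this limit to $W$.

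For stationary slots, the residual time of server $j$ at $\tau$ is $\{\theta_j-\tau\}$ plus an independent integer, equal to $m$ with probability $\mu\PP[S>m]$. The empirical distribution of the phases tends to the uniform one because $\Delta=o(n)$. The law of large numbers then gives the limit $F_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
The slots of the perturbed system are now stationary slots with iid uniform phases, and $y(0)=q$. Put $s_0=q/(2\lambda)=G(w)/2$. Since $\beta\le\lambda$ on $[0,\infty)$, a negative value of $y$ during $[t-s_0,t]$ implies that $y(t)\le q/2$. Apply Lemma~\ref{lem:linear} at the multiples of $s_0$. For small enough $c$, with probability tending to one, $y$ stays nonnegative during $[0,2e^{cn}]$. On this event no server idles and $Y=y$.

The terms of the sum in \eqref{eq:Yhat} are now iid, with mean $\mu/\kappa$ and variance
\[
\frac{1-e^{-2\kappa}}{2\kappa}\,\EE[\zeta^2]-\frac{\mu^2}{\kappa^2}
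=v_\infty+\frac{\mu^2}{2\kappa}\coth\frac\kappa2-\frac{\mu^2}{\kappa^2}
=\frac{\mu(1+c_0^2)}{2\kappa}.
\]
In \eqref{eq:linear} with $s=0$ and $t=t_n$, both terms on the right have expectation $o(\sqrt n)$. Thus $(Y(t_n)-q)/\sqrt n$ is asymptotically centered Gaussian with the displayed variance. The same holds at the times $t_n+w+x/\sqrt n$ for fixed $x$. The limits for $Q(t_n)$ and $W(t_n)$ follow from Lemma~\ref{lem:rep} as before.

Finally, $\Delta(t_n)=\Delta(0)$ with probability tending to one. The uniform quantile process converges to a Brownian bridge $B$, so \eqref{eq:Delta} gives $\Delta(0)/\sqrt n\Rightarrow\int_0^1B(u)\,\dd u-\min B>0$. The total variation statement follows by comparison with Theorem~\ref{thm:crystal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:heavy}}\label{sec:proof4}

A single long interarrival time empties the system. The servers then restart within an interval of length about $1/\rho<1$, so their phases are bunched. We show that the bunching lasts for a positive fraction of the time until the next such event.

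The queue regenerates whenever an arrival finds it empty. Start a cycle at time $0$.

\subsection{The length of a cycle}

Just before any arrival, the mean number of earlier customers whose patience has not expired is at most $\sum_{i\ge1}(\EE[e^{-\xi_1/(\lambda\gamma)}])^i\le Cn$. Hence there is an integer $k_0$ such that, with probability at least $1/2$, at most $k_0n$ customers are present just after any given arrival. In the absence of further arrivals, they all leave within $k_0$ time units.

By \eqref{eq:pareto}, each arrival therefore finds the system empty with probability at least $\PP[\xi_1>\lambda k_0]/2\ge cn^{-\alpha}$. By the elementary renewal theorem, a cycle contains at most $Cn^\alpha$ arrivals on average. Wald's identity gives
\begin{equation}\label{eq:cycle}
\EE[\mbox{cycle length}]\le Cn^{\alpha-1}.
\end{equation}

\subsection{Oscillation within a cycle}

Put
\[
z(t)=\rho\int_0^te^{-(t-s)/\gamma}\mathbf 1_{\{\{s\}\ge1/\rho\}}\,\dd s .
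\]
This function is bounded, has a positive infimum on $[1,\infty)$, and approaches a nonconstant continuous periodic function. Choose $y_-<y_+$ and $0<\eta<\inf_{t\ge1}z(t)$ such that the sets $\{z\le y_--\eta\}$ and $\{z\ge y_++\eta\}$ both have positive asymptotic density.

Let $0=s_1<s_2<\cdots$ be the arrival epochs, and let $N(t)$ count those in $[0,t]$. Define
\[
K(t)=\sum_{j=1}^n\sum_{m\ge0}\mathbf 1_{\{s_j+m\le t\}},\qquad Q^\circ=N-K-R,
\]
where $R$ is a counting process with intensity $(Q^\circ)^+/\gamma$. On $\{s_n<1\}$, we may identify $Q^\circ$ with $Q$ until $Q^\circ$ first becomes negative, and the cycle cannot end before then. Note that $Q^\circ\ge0$ on $[0,1)$.

Let $V(t)=R(t)-\gamma^{-1}\int_0^tQ^\circ(s)^+\,\dd s$, which is a martingale, and put
\[
\Xi(t)=\frac{N(t)-K(t)-V(t)}{n}-\rho\int_0^t\mathbf 1_{\{\{s\}\ge1/\rho\}}\,\dd s .
\]
Let $\sigma$ be the first time at which $Q^\circ<0$ or $|Q^\circ/n-z|>\eta$. For $t\le\sigma$,
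\begin{equation}\label{eq:Xi}
Q^\circ(t)/n-z(t)=\int_{[0,t]}e^{-(t-s)/\gamma}\,\dd\Xi(s).
\end{equation}
Integrating by parts on each interval $[m,m+1]$, we see that the right side is bounded by $C$ times the largest oscillation of $\Xi$ on the sets $[m,m+1]\cap[0,t]$.

Fix a small $\eta'>0$, and put $T=c_1n^{\alpha-1}$. Let $\mathcal G$ be the event that $N(t)-\lambda t$ and $V(t\wedge\sigma)$ each oscillate by at most $\eta'n$ on every interval $[m,m+1]$ with $m\le T$. On $\mathcal G$ we have $s_n<1$, and $K(t)=mn+(N(t-m)\wedge n)$ for $m\le t<m+1$. The oscillations of $\Xi$ up to $\sigma\wedge T$ are then at most $C\eta'$. For small $\eta'$, the right side of \eqref{eq:Xi} is at most $\eta/2$ in absolute value up to that time. By the choice of $\eta$, this forces $\sigma>T$.

We show that $\PP[\mathcal G]\ge1/2$ when $c_1$ is small. Before $\sigma$, the intensity of $R$ is at most $Cn$. The exponential supermartingale of a counting process thus bounds the failure probability for $V$ by $e^{-cn}$ on each unit interval. For the arrivals, we use the inequality of \citet{FukNagaev71},
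\[
\PP\Big[\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-1)\Big|\ge x\Big]\le n\PP[|\xi_1-1|>y]+2\Big(\frac{en\Var(\xi_1)}{xy}\Big)^{x/y}\quad\mbox{for }x,y>0 .
\]
With $x=\eta''n$ and $y=x/\alpha$, the right side is $O(n^{1-\alpha})$. Apply this to each of the first $\lceil2\rho(T+1)\rceil$ blocks of $n$ interarrival times. If $\eta''$ is small and no block deviates by $\eta''n$, then these blocks cover $[0,T+1]$ and the condition on $N$ holds. Thus $\PP[\mathcal G^c]\le Cc_1+o(1)$.

On $\mathcal G$, the cycle lasts beyond $T$, and $|Q/n-z|\le\eta$ on $[0,T]$. The expected time per cycle spent in each of $\{Q\le y_-n\}$ and $\{Q\ge y_+n\}$ is therefore at least $cn^{\alpha-1}$. Dividing by \eqref{eq:cycle} proves the theorem. \qed

\section{Future work}\label{sec:future}

Theorems~\ref{thm:crystal} and~\ref{thm:heavy} leave open the case of non-Poisson renewal arrivals with light tails. The sample path comparison in Lemma~\ref{lem:upper} holds for any arrival stream, but our lower bound uses the Poisson representation of Lemma~\ref{lem:rep}. It would be interesting to find the exact condition on the interarrival tail under which the phases crystallize. We also do not know whether \eqref{eq:h} can be removed, or whether the order $\log n$ in Theorem~\ref{thm:crystal} can be improved.

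\appendix
\section*{Appendix: Proof of Proposition~\ref{prop:ratio}}
\setcounter{section}{1}
\setcounter{equation}{0}

We use the following case of the inequality of \citet{Finner92}, a probabilistic form of the Loomis--Whitney inequality. If $X_1,\ldots,X_m$ are independent, $m\ge2$, and the event $\mathcal B_l$ does not depend on $X_l$, then
\begin{equation}\label{eq:finner}
\PP\Big[\bigcap_{l=1}^m\mathcal B_l\Big]^{m-1}\le\prod_{l=1}^m\PP[\mathcal B_l].
\end{equation}
We will apply it to groups of servers. The main work is to show that, on the event $\{D>0\}$, no single group contributes much to $D$.

Put $\pi(x)=\PP[D>-x]$, so that $\pi(0)=p_n$. The variable $D$ is the sum of the unit exponential $E_{0,1}$ and a variable independent of it. Hence
\begin{equation}\label{eq:lip}
\pi(x+y)\le e^y\pi(x)\quad\mbox{for }y\ge0 .
\end{equation}
For a set $\mathcal R$ of servers, let $D^{\mathcal R}$ be the value of $D$ after all their slots are deleted. Put
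\[
Z_j=\sum_{i\ge1}e^{-h_-(i-1)}E_{j,i},\qquad Z_{\mathcal R}=\sum_{j\in\mathcal R}Z_j .
\]
By Lemma~\ref{lem:compare} and $\ell_{j,i}\ge i-1$, we have $D-Z_{\mathcal R}\le D^{\mathcal R}\le D$. Since $D^{\mathcal R}$ is independent of $Z_{\mathcal R}$,
\begin{equation}\label{eq:delete}
\PP[D>0,\ y<Z_{\mathcal R}\le z]\le\PP[Z_{\mathcal R}>y]\,\pi(z).
\end{equation}
Also, $\EE[e^{Z_j-E_{j,1}}]=\prod_{i\ge1}(1-e^{-h_-i})^{-1}<\infty$. Therefore
\[
\PP[Z_j>y]\le Ce^{-y}\quad\mbox{and}\quad\EE[e^{Z_j/2}]<\infty .
\]

Let $b=x/2$. If $\pi(2b)>e^{b/8}p_n$, there is nothing to prove. Assume the contrary. By \eqref{eq:lip}, we then have $\pi(z)\le e^{z-7b/8}p_n$ for all $z\ge b$.

First consider a single server. By \eqref{eq:delete} and $p_n\ge e^{-\lambda\gamma}$,
\begin{equation}\label{eq:single}
\PP[D>0,\ Z_j>b]\le\sum_{0\le k\le\lambda\gamma}\PP[Z_j>b+k]\,\pi(b+k+1)+\PP[Z_j>b+\lambda\gamma]\le Cne^{-7b/8}p_n .
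\end{equation}

Next, fix $\epsilon\in(0,1)$ with $(\EE[e^{Z_j/2}])^\epsilon\le e^{1/8}$, and put $\nu=\lfloor\epsilon b\rfloor$. Partition the servers into $m=\lceil n/\nu\rceil\ge2$ ordered groups $\mathcal R_1,\ldots,\mathcal R_m$, each of size at most $\nu$. If every $Z_j\le b$ but $Z_{\mathcal R_l}>b$, then some initial segment $\mathcal R$ of $\mathcal R_l$ satisfies $b<Z_{\mathcal R}\le2b$. There are $n$ initial segments in all. For each of them, \eqref{eq:delete} and Markov's inequality give
\begin{equation}\label{eq:group}
\PP[D>0,\ b<Z_{\mathcal R}\le2b]\le e^{b/8-b/2}\,\pi(2b)\le e^{-b/4}p_n .
\end{equation}
Summing \eqref{eq:single} over the servers and \eqref{eq:group} over the segments, we find that for $b\ge C\log n$,
\[
\PP[D>0,\ Z_{\mathcal R_l}\le b\mbox{ for all }l]\ge p_n/2 .
\]

This event is contained in every $\mathcal B_l=\{D^{\mathcal R_l}>-b\}$. The event $\mathcal B_l$ does not depend on the variables of group $l$, and $\PP[\mathcal B_l]\le\pi(b)$. By \eqref{eq:finner} and Lemma~\ref{lem:upper},
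\[
\pi(b)\ge(p_n/2)^{1-1/m}\ge\tfrac12\,p_n\,e^{cn/m}.
\]
Finally, $n/m\ge\nu/2\ge\epsilon b/4$ and $\pi(x)\ge\pi(b)$. Decreasing $c$ absorbs the factor $1/2$ and proves the proposition. \qed

\end{document}
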